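\documentclass{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}} \def\PP{\mathbb{P}} \def\k{\kappa} \def\OO{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Converse for ``Almost Intertwining'' Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kasman and Gekhtman showed that $\det(Xe^{g(Z)}+e^{g(Y)})$, and more
generally $\det(Ae^{g(B)}C^{\top})$, is a KP tau-function when the
matrices satisfy a rank one condition. We give a necessary and
sufficient condition, valid for every $B$ with one Jordan block per
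eigenvalue. After trivial blocks are removed there are exactly four
families. Two are defined by rank one conditions on $B$. In the other
two, $B$ is replaced by the second root of a quadratic equation. The
classification covers every realization of minimal size. Without the
hypothesis on $B$ it is false, and the problem then contains that of
describing all linear spaces of nilpotent matrices.
\end{abstract}

\maketitle

\section{Introduction}

A tau-function of the KP hierarchy is a non-zero solution
$\tau(t_1,t_2,\ldots)$ of Hirota's bilinear equations
\cite{Sato,SW}. Many such functions are finite determinants. Write
$g(z)=\sum_{i\geq1}t_iz^i$, where only finitely many $t_i$ are
non-zero. Kasman and Gekhtman \cite{KG} proved that
\begin{equation}
\tau_M=\det(Xe^{g(Z)}+e^{g(Y)})\label{eqn:tauM}
\end{equation}
solves the hierarchy whenever the triple $M=(X,Y,Z)$ of $n\times n$
matrices satisfies $\rank(XZ-YX)\leq1$. In \cite{GK1} they extended
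this to
\begin{equation}
\tau=\det(Ae^{g(B)}C^{\top}),\label{eqn:tauABC}
\end{equation}
where $A$ and $C$ are $n\times N$ matrices of rank $n$ and $AB$ has
rank at most one on $\ker A$. (See \cite{BFH} for a geometric
derivation.) In \cite{GK2} they showed that this condition is forced
if \eqref{eqn:tauABC} is to solve the hierarchy for \textit{every} $C$.
For an individual triple, the only converse we know is the calculation
for $2\times2$ matrices in \cite{KG}.

For an individual triple the condition is in fact not necessary.
Transposing \eqref{eqn:tauABC} gives a second sufficient condition,
which for \eqref{eqn:tauM} reads $\rank(Y-Z)\leq1$. There are also
$3\times3$ triples which give tau-functions although $XZ-YX$ and $Y-Z$
are both invertible.

The main result of this paper, Theorem~\ref{thm:main}, says exactly
when \eqref{eqn:tauABC} is a tau-function, provided that $B$ is
\textit{nonderogatory} (has one Jordan block for each eigenvalue) on
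each irreducible block of the data. The Jordan blocks may have any
size and nothing is assumed to be generic. The proviso holds in all
cases covered by \cite{KG,GK1}. It also holds whenever $N$ is as small
as possible for the KP solution in question.

For example, let $Y$ and $Z$ be nonderogatory with no common
eigenvalue, let $X$ be invertible, and suppose that the three matrices
have no common invariant subspace other than $0$ and $\C^n$. We will
see that $\tau_M$ is a tau-function if and only if one of the following
holds:
\begin{itemize}
\item[(a)] $\rank(XZ-YX)\leq1$;
\item[(b)] $\rank(Y-Z)\leq1$;
\item[(c)] $[Y,Z]=0$ and $\rank(XY-ZX)\leq1$;
\item[(d)] $[X^{-1}YX,Z]=0$ and $\rank(X^{-1}YX-XZX^{-1})\leq1$.
\end{itemize}
Sufficiency follows quickly from \cite{GK1}. The work lies in showing
that there is nothing else.

\section{Systems and Rank One Conditions}

Up to a constant factor, \eqref{eqn:tauABC} depends on $A$ and $C$ only
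through $U=\ker A$ and $W=\textup{im}\,C^{\top}$.

\begin{definition}
A \textit{system} $\Sigma=(V,B,W,U)$ consists of an operator $B$ on an
$N$-dimensional complex vector space $V$ and subspaces $W$, $U$ of
dimensions $n$ and $m=N-n$. Put
$$
\theta(f)=\det\bigl(f(B):W\to V/U\bigr),\qquad
\theta^*(f)=\det\bigl(f(B):U\to V/W\bigr),
$$
and $\tau_\Sigma=\theta(e^g)$. For a subspace $L$ let
$\k_B(L)=\dim(L+BL)-\dim L$. We consider four conditions:
\begin{itemize}
\item[(I)] $\k_B(U)\leq1$;
\item[(II)] $\k_B(W)\leq1$;
\item[(III)] there is a $B'$ commuting with $B$ such that $B+B'$ and
$BB'$ preserve $W$, and $\k_{B'}(U)\leq1$;
\item[(IV)] the same as (III), with $W$ and $U$ interchanged.
\end{itemize}
\end{definition}

We ignore the non-zero constant factors that come from a choice of
bases. If $q(B)=0$, then $\theta$ and $\theta^*$ are forms of degrees
$n$ and $m$ on $\C[z]/(q)$, and for a unit $f$
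\begin{equation}
\theta^*(f)=\det f(B)\cdot\theta(1/f).\label{eqn:star}
\end{equation}

If $\theta(f)\neq0$ and $V'$ is $B$-invariant, then $f(B)$ embeds
$W\cap V'$ in $V'/(U\cap V')$. So
\begin{equation}
\dim(W\cap V')+\dim(U\cap V')\leq\dim V'.\label{eqn:stable}
\end{equation}
When equality holds, $V'$ and $V/V'$ are again systems, and both
$\theta$ and $\theta^*$ factor accordingly.

\begin{definition}
A non-zero system is \textit{irreducible} if \eqref{eqn:stable} holds
strictly for every invariant $V'\neq0,V$. Splitting repeatedly, every
system with $\theta\neq0$ acquires a \textit{composition series}, that
is, a filtration whose successive quotients (its \textit{factors}) are
irreducible systems. A factor is \textit{large} if its dimension is at
least two.
\end{definition}

A one-dimensional factor with eigenvalue $\nu$ has $(\theta,\theta^*)$
equal to $(f(\nu),1)$ if its $W$ is non-zero, and to $(1,f(\nu))$ if
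its $U$ is non-zero.

\begin{remark}\label{rem:chain}
If $\k_B(L)\leq1$ and $\dim L=d\geq1$, there is an $e\neq0$ with
$e,Be,\ldots,B^{d-1}e\in L$, because each successive requirement is at
most one linear condition. In a large irreducible system, $U$ contains
no eigenvector and lies in no proper invariant subspace. Under (I) it
follows that $e,\ldots,B^{m-1}e$ is a basis of $U$ and that $e$ is a
cyclic vector. The same applies to (II). Both conditions pass to
factors, so either of them makes $B$ nonderogatory on every factor.
\end{remark}

When $B$ is nonderogatory we may take $V=R=\C[z]/(p)$, with $p$ monic
and $B$ multiplication by $z$. We then write the system as $(W,U)$.
Let $\langle h\rangle$ be the coefficient of $z^{N-1}$ in the remainder
of $h$ modulo $p$. The pairing $\langle hh'\rangle$ is non-degenerate.
If $P_k$ denotes the polynomials of degree less than $k$, then
$$
P_n^\perp=P_m,\qquad (qR)^\perp=(p/q)R\quad\textup{for } q\mid p.
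$$
Moreover $\theta(f)=\det\langle a_ifw_j\rangle$ for bases $a_i$ of
$U^\perp$ and $w_j$ of $W$. We use the pairing to regard gradients as
elements of $R$.

\textit{Transposition} $(W,U)\mapsto(U^\perp,W^\perp)$ preserves
$\theta$, and \textit{exchange} $(W,U)\mapsto(U,W)$ swaps $\theta$ with
$\theta^*$. Both preserve irreducibility and permute the conditions
(I)--(IV).

\begin{lemma}\label{lem:irred}
Let $(W,U)$ be an irreducible system in $R$ with $N\geq2$. Then each of
$W$, $U$, $W^\perp$, $U^\perp$ contains a unit, and $\theta$ is an
irreducible polynomial. Its generic zero is $f=u/w$, with $u\in U$ and
$w\in W$ generic. There the matrix $\langle a_ifw_j\rangle$ has corank
one, its left kernel is spanned by a unit $a\in U^\perp$, and the
gradient of $\theta$ is a non-zero multiple of $aw$. In particular,
$\theta$ has no factor $f(\nu)$.
\end{lemma}

\begin{proof}
If $W$ lay in a maximal ideal, that ideal would violate strictness in
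\eqref{eqn:stable}. So $W$ contains a unit, and by symmetry so do the
other three spaces.

Consider the pairs $(f,[w])\in R\times\PP(W)$ with $fw\in U$. Those for
which $w$ generates a given ideal $J$ form a set of dimension at most
$$
\dim(W\cap J)-1+\dim(U\cap J)+N-\dim J.
$$
This is at most $N-2$ if $J\neq R$. For $J=R$ the set is irreducible of
dimension $N-1$. Hence $\theta\neq0$, its zero set is irreducible, and
at a generic zero every non-zero kernel vector is a unit. The kernel is
therefore a line. By transposition the same holds for the left kernel.
The adjugate matrix is then a non-zero multiple of $w\otimes a$. This
gives the gradient and shows that $\theta$ has no repeated factor.
\end{proof}

A system of the form $(P_n,U_0)$ will be called \textit{Wronskian}.
With $D=U_0^\perp$, its $\tau$ is the Wronskian in $t_1$ of the
functions $\langle d\,e^g\rangle$, where $d$ runs over a basis of $D$.

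\begin{lemma}\label{lem:wr}
A Wronskian system is irreducible if $U_0$ and $D$ contain units. For
any Wronskian system, $\theta$ is a product of factors $f(\nu)$ and at
most one further factor, which is the $\theta$ of a large irreducible
Wronskian system.
\end{lemma}

\begin{proof}
For $V'=qR$, strictness in \eqref{eqn:stable} says that
$U_0\not\subset qR$ if $\deg q\leq n$, and that $D\not\subset(p/q)R$ if
$\deg q\geq n$. This proves the first claim. If $D\subset(z-\nu)R$,
then $\theta$ comes from a Wronskian system for $p/(z-\nu)$. If
$U_0\subset(z-\nu)R$, then $\theta$ is $f(\nu)$ times the $\theta$ of
the Wronskian system on $(z-\nu)R$. Now use induction on $N$.
\end{proof}

\section{Comparison with a Wronskian}

This section is devoted to the following algebraic statement.

\begin{proposition}\label{prop:key}
Let $(W,U)$ be an irreducible system in $R$ with the same $\theta$ as a
Wronskian system $(P_n,U_0)$ in $R$. Then one of
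\textup{(I)--(IV)} holds.
\end{proposition}

We assume throughout that (I) and (II) fail, so that $n,m\geq2$. The
two systems give two expressions for the gradient of one polynomial,
and hence a factorization over $R$. We will show that this
factorization forces $R$ to be quadratic over a subalgebra.

At a generic zero $f$ of $\theta$, both $f$ and the gradient are units.
The gradient is proportional to $dx$ for some $d\in D$ and $x\in P_n$
with $fx\in U_0$. So $D$ and $U_0$ contain units, and $(P_n,U_0)$ is
irreducible.

Transposing $(W,U)$ does not change the Wronskian system. Passing to
$(W^\perp,U^\perp)$ replaces it by $(P_m,D)$, and so interchanges
$(n,D)$ with $(m,U_0)$. We call the latter operation \textit{duality}.

\subsection{Classes}

Let $L\subset R$ contain a unit $e$ and have dimension at least two. We
say that $L$ has \textit{rank one modulo} a divisor $q$ of $p$ if its
image in $\C[z]/(q)$ is a line. In that case
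\begin{equation}
(p/q)\,e^{-1}\in L^\perp\qquad\textup{provided }\deg q\geq2.
\label{eqn:perp}
\end{equation}
For a root $\lambda$ of $p$, let $\pi_\lambda(L)$ be the monic divisor
of $p$ that generates the same ideal as $\{h\in L:h(\lambda)=0\}$. It
is the largest divisor vanishing at $\lambda$ modulo which $L$ has rank
one. We call these polynomials the \textit{classes} of $L$. Two classes
are equal or coprime, so they partition the roots of $p$.

For a class $\pi$ of $D$ we write $k=\deg\pi$, $p_1=p/\pi$ and
$R_1=\C[z]/(p_1)$. Let $U_1$ be the image of $U_0$ in $R_1$. Its
annihilator there is $D_1=(D\cap\pi R)/\pi$, of dimension $n-1$. Both
$U_1$ and $D_1$ contain units. Thus $(P_{n-1},U_1)$ is a large
irreducible system, and $\dim U_1=m-k+1\geq1$.

\begin{lemma}\label{lem:kind}
If $\pi$ is a class of $D$, then $W$ or $U^\perp$ has rank one modulo
$\pi$.
\end{lemma}

\begin{proof}
Fix a root $\mu$ of $\pi$. In $R'=\C[z]/(p/(z-\mu))$ consider the
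system formed by $W'=(W\cap(z-\mu)R)/(z-\mu)$ and the image $U'$ of
$U$. Its $\theta^*$ is $h\mapsto\theta^*((z-\mu)h)$. So it has the same
$\theta^*$, and by \eqref{eqn:star} the same $\theta$, as the system
obtained in this way from $(P_n,U_0)$. In the latter, the image of
$U_0$ contains the ideal $p_1R'$, on which $z$ has characteristic
polynomial $\pi/(z-\mu)$, and the quotient is $(P_{n-1},U_1)$.

By Lemma~\ref{lem:irred} and unique factorization, a composition series
of $(W',U')$ has exactly one large factor. The other factors have
$W=0$, and their eigenvalues are the roots of $\pi/(z-\mu)$. Write
$\pi=(z-\mu)\alpha\beta$, where $\alpha$ accounts for the factors below
the large one and $\beta$ for those above it. Then
$(U')^\perp\subset\alpha R'$ and $W'\subset\beta R'$. Hence
$(z-\mu)\alpha$ and $(z-\mu)\beta$ divide, respectively,
$$
\alpha_\mu=\gcd(\pi,\pi_\mu(U^\perp))\qquad\textup{and}\qquad
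\beta_\mu=\gcd(\pi,\pi_\mu(W)).
$$

The spaces $W$ and $U^\perp$ cannot both have rank one modulo a
quadratic divisor $q$ of $\pi$. Otherwise the gradient $aw$ at a
generic zero of $\theta$ would have a fixed direction modulo $q$,
whereas it is proportional to $dx$ with $d\in D$ a unit and $x\in P_n$
generic. Therefore
$$
\gcd(\alpha_\mu,\beta_\mu)=z-\mu,\qquad
\textup{lcm}(\alpha_\mu,\beta_\mu)=\pi.
$$
If $\pi$ has only one root we are done. Otherwise, any two distinct
roots of $\pi$ lie in a common class for exactly one of $W$ and
$U^\perp$. When two equivalence relations together relate all pairs,
one of them does so alone; say it is the one for $W$. Then $\beta_\mu$
is independent of $\mu$ and each $\alpha_\mu$ is a power of $z-\mu$.
Letting $\mu$ vary gives $\beta_\mu=\pi$.
\end{proof}

\subsection{A Factorization}

Let $u_0\in U_0$ be generic and let $K$ be the field of rational
functions of $u_0$. Taking remainders modulo $p$, we regard
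$\Psi=u_0D$ as an $n$-dimensional subspace of $P_{N-1}$. For a basis
$\psi_i$ of $\Psi$ and $x=\prod_{j=1}^{n-1}(z-s_j)$, define
$$
\Omega(x)=\frac{\det[\psi_i(s_1),\ldots,\psi_i(s_{n-1}),\psi_i(z)]}
{\Delta(s_1,\ldots,s_{n-1})}\in\Psi,
$$
where $\Delta$ is the Vandermonde determinant. This extends to a form
of degree $m$ in $x\in P_n$. The sign $\doteq$ will denote equality up
to a non-zero scalar independent of $x$. For an $R$-valued form $G$ and
a root $\lambda$ of $p$, we write $G_\lambda$ for the scalar form
obtained by setting $z=\lambda$.

\begin{lemma}\label{lem:fact}
There are forms $u(x)\in U$ and $b(x)\in W^\perp$ of positive degrees,
whose generic values are units, and a scalar form $c(x)$, all defined
over $K$, such that
$$
w:=xu/u_0\in W,\qquad a:=xb/u_0\in U^\perp,\qquad
\Omega=c\,wb=c\,au.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:irred}, $h=x/u_0$ is a generic zero of $\theta^*$.
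Let $u$ and $b$ be polynomial vectors in $x$, each with coprime
coordinates, spanning the right and left kernels of the pairing
$\langle bhu\rangle$ on $W^\perp\times U$. Then $w\in W$ and
$a\in U^\perp$. The adjugate is a polynomial multiple of $u\otimes b$,
so the gradient of $\theta^*$ at $h$ is a polynomial multiple of $ub$.

Computed from the Wronskian system, the gradient is $\doteq u_0b_0$,
where $b_0\in P_m$ is the vector of signed maximal minors of
multiplication by $x$ from $P_m$ to $P_{N-1}/\Psi$. We claim that
$xb_0\doteq\Omega$. For a functional $\ell$ on $P_{N-1}$, consider the
determinant of
$$
P_m\oplus\Psi\to P_{N-1}\oplus\C,\qquad
(y,\psi)\mapsto(xy+\psi,\ell(\psi)).
$$
Eliminating $xP_m$ shows that it is $\doteq\ell(\Omega)$, and
eliminating $\Psi$ shows that it is $\doteq\ell(xb_0)$. This proves the
claim and the factorization.

If $u$ had degree zero, then $W=(u/u_0)P_n$ and (II) would hold.
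Likewise (I) would hold if $b$ had degree zero.
\end{proof}

Fix a unit $d_0\in D$ and put $\psi_0=u_0d_0$. For a class $\pi$ of $D$
we have
$$
\Psi=\C\psi_0\oplus\pi\Psi_\pi,\qquad \Psi_\pi=u_0D_1\subset P_{N-k-1},
$$
with remainders now taken modulo $p_1$. We regard elements of
$\Psi_\pi$ as binary forms of degree $N-k-2$. For each root $\lambda$
of $\pi$,
\begin{equation}
\Omega_\lambda\doteq\rho_\pi F_\pi,\qquad
\rho_\pi(x)=\prod_{\pi(\nu)=0}x(\nu),\qquad
F_\pi(x)=\frac{\det[\chi_i(s_j)]}{\Delta(s)}.\label{eqn:Omega}
\end{equation}
Here roots are counted with multiplicity, the $\chi_i$ form a basis of
$\Psi_\pi$, and $F_\pi$ is a form of degree $r=m-k$.

We will often use the following fact. In a $d$-dimensional space of
polynomials, $d-1$ generic points impose independent conditions, and
the element vanishing at them is generic up to scale. The second
statement holds because a polynomial has finitely many monic divisors.

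\begin{lemma}\label{lem:F}
If $r\geq1$, then $F_\pi$ is irreducible over $K$ and is not divisible
by $x(\nu)$ for any root $\nu$ of $p$.
\end{lemma}

\begin{proof}
We work in $R_1$. Let $u_1\in U_1$ be a unit and let $s$ not be a root
of $p_1$. Since $\langle h/(z-s)\rangle=-h(s)/p_1(s)$ for a remainder
$h$,
\begin{equation}
s\textup{ is a base point of }u_1D_1\iff u_1/(z-s)\in U_1.
\label{eqn:base}
\end{equation}
For $s=\infty$ the condition is $zu_1\in U_1$. Roots of $p_1$ are never
base points. As $U_1$ is not an ideal, no point of $\PP^1$ is a zero of
all the products $u_1d$ with $u_1\in U_1$, $d\in D_1$. So for generic
$(u_1,d)$ the systems $u_1D_1$ and $dU_1$ have no common base point.
By Bertini's theorem $u_1d$ then has simple roots, and these avoid
$\infty$ and the roots of $p$. For generic $x_1$ of degree $n-2$, the
polynomial $s\mapsto x_1(s)F_\pi((z-s)x_1)$ is a generic element of
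$\Psi_\pi$. Hence $F_\pi$ is squarefree and has no factor $x(\nu)$.

It remains to show that $F_\pi=0$ is an irreducible hypersurface in the
set of pairs of units $(x,u_1)\in P_n\times U_1$. For a unit $f$,
consider the pairing $\langle dfx\rangle$ on $D_1\times P_n$. Its left
kernel is $\{d:fd\in P_r\}$. Its right kernel is $\{x:fx\in U_1\}$, and
has dimension one greater. Over the set of $f$ with non-zero left
kernel, let $I_1$ and $I_2$ be the families of projectivized left and
right kernels. Now $F_\pi=0$ means that $u_1d\in xP_r$ for some
$d\neq0$. So $(x,u_1)\mapsto(u_1/x,[x])$ identifies our hypersurface,
modulo simultaneous scaling, with an open subset of $I_2$ of pure
dimension $n+r-1$.

The part of $I_1$ where $d$ is a unit is irreducible of dimension
$n+r-2$. The part where $d$ generates an ideal of codimension $i\geq1$
is empty unless $i<r$, and has dimension at most $(n-3)+(r-i)+i$. Over
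each stratum of constant rank, $I_1$ and $I_2$ are projective bundles
whose dimensions differ by one. Thus $I_2$ has exactly one component of
dimension $n+r-1$, and its other components are smaller.
\end{proof}

\begin{lemma}\label{lem:GH}
Let $\pi$ be a class of $D$. Put $(G,H)=(w,b)$ if $W$ has rank one
modulo $\pi$, and $(G,H)=(a,u)$ otherwise. Then $2\leq k<m$, and for
every root $\lambda$ of $\pi$
$$
\Omega\doteq GH,\qquad G_\lambda\doteq\rho_\pi,\qquad
H_\lambda\doteq F_\pi.
$$
Modulo $\pi$, the form $G$ is $\rho_\pi$ times a fixed unit.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kind}, modulo $\pi$ the form $G$ is $G_\lambda$ times
a fixed unit. Also $G/x$ is polynomial in $x$. Take $x=(z-s)x_1$ with
$x_1$ generic. The inverse of $z-s$ modulo $\pi$ has
$z^{k-1}$-coefficient $-1/\pi(s)$, so $\pi(s)$ divides $G_\lambda(x)$.
Hence $\rho_\pi$ divides $G_\lambda$, and \eqref{eqn:Omega} gives
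$c\,(G_\lambda/\rho_\pi)H_\lambda\doteq F_\pi$. Since $H_\lambda$ has
positive degree, $r\geq1$, and Lemma~\ref{lem:F} shows that the other
two factors are constant. Finally, $k=\deg G\geq2$.
\end{proof}

By duality, every class of $U_0$ also has degree at least two. Again by
duality, \textit{we assume from now on that $n\geq m$}. Thus
$n\geq m\geq3$. We specialize $u_0$ to a generic point of $U_0$.

\begin{lemma}\label{lem:nobase}
\textup{(i)} For each class $\pi$ of $D$, the system $\Psi_\pi$ has no
base point in $\PP^1$.

\textup{(ii)} The roots of any class of $U_0$ lie in a single class of
$D$.
\end{lemma}

\begin{proof}
(i) By \eqref{eqn:perp}, $p_1/d_0\in U_0$. So the class of $U_0$ at a
root of $p_1$ divides $p_1$, and $U_1$ has rank one modulo some
quadratic divisor $q$ of $p_1$. A unit $u_1$ is not proportional modulo
$q$ to $u_1/(z-s)$ or to $zu_1$. Now apply \eqref{eqn:base}.

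(ii) Suppose that $\lambda$ and $\mu$ lie in one class of $U_0$ but in
different classes $\pi$ and $\tilde\pi$ of $D$. By the dual of
Lemma~\ref{lem:kind}, $b_\lambda\doteq b_\mu$ or
$u_\lambda\doteq u_\mu$. In either case, Lemma~\ref{lem:GH} shows that
the left side is $F_\pi$ or $\rho_\pi/x(\lambda)$, and that the right
side is $F_{\tilde\pi}$ or $\rho_{\tilde\pi}/x(\mu)$. The only
possibility is $F_\pi\doteq F_{\tilde\pi}$. Then $\deg\tilde\pi=k$, and
$\Psi_\pi=\Psi_{\tilde\pi}$ because these spaces have the same
Pl\"ucker coordinates.

So $\Psi=\pi\Psi_\pi+\tilde\pi\Psi_\pi$. Apply the first sentence of
Remark~\ref{rem:chain} to multiplication by $\pi/\tilde\pi$ on $\C(z)$.
Together with (i), it shows that the products
$\pi^i\tilde\pi^{\,n-2-i}$ form a basis of $\Psi_\pi$ and that
$N-2=k(n-1)$. Since $N\leq2n$, this gives $n=m$. It also shows that
$u_0D$ does not depend on $u_0$. Hence $U_0/u_0$ preserves $D$, so it
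lies in $D/d_0$ and by dimension equals it. But then $U_0$ and $D$ have
the same classes, a contradiction.
\end{proof}

\subsection{The Local Structure of a Class}

Fix a class $\pi$ of $D$. Let $R_\pi$ be the product of the local
factors of $R$ at the roots of $\pi$, and let $\OO$ be the
$\pi(s)$-adic completion of $\C[s]$. Choose $\psi_*\in\Psi_\pi$ coprime
to $\pi$ and put $v=\pi\psi_*/\psi_0$. Then $\OO$ is free over
$\C[[v]]$ with basis $1,s,\ldots,s^{k-1}$.

For generic $x_1$ of degree $n-2$, the elements of $\Psi$ divisible by
$x_1$ are spanned by $\pi\chi$ and $\psi_0+\pi\tilde\chi$, with
$\chi,\tilde\chi\in\Psi_\pi$. Let $\varphi$ be the first divided by the
second. At $x=(z-s)x_1$, the value of $H$ is a unit of
$R_\pi\otimes\OO$, and that of $\Omega$ is a unit times
$\varphi(s)-\varphi(z)$. The value of $G$ is a unit of $R_\pi$ times a
monic polynomial $e(s)\in R_\pi[s]$ of degree $k$. So
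\begin{equation}
(e(s))=(\varphi(s)-\varphi(z))\qquad\textup{as ideals of }
R_\pi\otimes\OO.\label{eqn:weier}
\end{equation}
By Weierstrass division, this determines $e$.

\begin{lemma}\label{lem:curv}
The image of $D/d_0=\Psi/\psi_0$ in $R_\pi$ lies in the subalgebra
$E_\pi=\C[v]$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a largest $j\geq1$ with
$\Psi/\psi_0\subset\C[[v]]+v^j\OO$, and $v^j\neq0$ in the local factor
of $R$ at some root $\lambda$ of $\pi$. Let $k_\lambda$ be the
multiplicity of $\lambda$ in $\pi$. We work over the quotient
$\bar R=\C[z]/(z-\lambda)^{jk_\lambda+1}$ of $R$. There
$\sigma=v(z)^j$ is non-zero and $(z-\lambda)\sigma=0$. Note that
$j\geq2$ exactly when $\Psi_\pi$ has rank one modulo $\pi$.

\medskip\noindent\textit{Case $j\geq2$.}
There are linear maps $\ell:\Psi_\pi\to\C$ and $L:\Psi_\pi\to P_k$ such
that
$$
\pi\chi/\psi_0\equiv\ell(\chi)v+\sum_{1<i<j}c_i(\chi)v^i+v^jL(\chi)(s)
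\pmod{v^{j+1}},
$$
with $c_i(\chi)\in\C$. We have $\ell(\psi_*)=1$ and $L(\psi_*)=0$. So,
by the maximality of $j$, the polynomial $L(\chi)$ is non-constant for
generic $\chi\in\ker\ell$. The elements of $\ker\ell$ are divisible by
$\pi$.

For the $\chi$ attached to $x_1$, put $\Lambda=L(\chi)/\ell(\chi)$.
Modulo $v^{j+1}$, the function $\varphi/\ell(\chi)$ is the sum of
$v^j\Lambda$ and a polynomial $v+O(v^2)$ in $v$. Since $j\geq2$ and
$\sigma v(z)=0$, it follows that $\varphi(s)-\varphi(z)$ is a unit
times
$$
v(s)-v(z)+\sigma(\Lambda(s)-\Lambda(\lambda)).
$$
Let $e_0\in\bar R[s]$ be the monic polynomial of degree $k$ generating
$(v(s)-v(z))$. By \eqref{eqn:weier},
\begin{equation}
e=e_0+\sigma\delta,\qquad
\delta(s)\equiv(\Lambda(s)-\Lambda(\lambda))\,\psi_0(s)/\psi_*(s)
\pmod{\pi(s)}.\label{eqn:delta}
\end{equation}

As a polynomial in $s_1=s,s_2,\ldots,s_{n-1}$, the form $G$ is
symmetric and has degree at most $k$ in each variable. Modulo $\sigma$
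it is divisible by $e_0(s_1)$. So, up to a unit of $\bar R$,
$$
G=\prod_ie_0(s_i)+\sigma G_1
$$
for a complex polynomial $G_1$. Both $G$ and $e_0(s_2)$ vanish at
$s_2=z$, so $s_2-\lambda$ divides $G_1$. Reducing modulo $e_0(s_1)$
gives
$$
\delta(s_1)\prod_{i\geq2}\pi(s_i)\equiv G_1\pmod{\pi(s_1)}.
$$
Thus $\delta$ has a pole of order less than $k_\lambda$ at
$s_2=\lambda$.

On the other hand, fix generic $s_3,\ldots,s_{n-1}$. The elements of
$\Psi_\pi$ vanishing at these points have a basis $\chi',\chi''$ with
$\ell(\chi')=1$ and with $\chi''$ generic in $\ker\ell$. Then
$$
\Lambda=L(\chi')-\frac{\chi'(s_2)}{\chi''(s_2)}L(\chi'').
$$
Here $\chi'(\lambda)\neq0$, $\pi$ divides $\chi''$, and $L(\chi'')$ is
non-constant. By \eqref{eqn:delta} the pole has order at least
$k_\lambda$, a contradiction.

\medskip\noindent\textit{Case $j=1$.}
Fix a generic $x_2$ of degree $n-3$. The elements of $\Psi$ divisible
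by $x_2$ have a basis $x_2\chi_0$, $\pi x_2\chi'$, $\pi x_2\chi''$ with
$x_2\chi_0\equiv\psi_0$ modulo $\pi$. We regard $\chi'$ and $\chi''$ as
binary forms of degree $r+1$. Put
$\hat\chi=\chi''(\lambda)\chi'-\chi'(\lambda)\chi''$ and
$$
[f_1,f_2]=\frac{f_1(s_1)f_2(s_2)-f_2(s_1)f_1(s_2)}{s_1-s_2}.
$$
Up to a unit of $\bar R$, the value of $\Omega$ at
$(z-s_1)(z-s_2)x_2$ is
$$
\chi_0(z)\,\pi(s_1)\pi(s_2)[\chi',\chi'']+\pi(z)[\chi_0,\pi\hat\chi].
$$
By Lemma~\ref{lem:GH}, modulo $\pi(z)$ and up to units, its factors $G$
and $H$ are $\pi(s_1)\pi(s_2)$ and $[\chi',\chi'']$. Comparing
coefficients of $\pi(z)$ gives
\begin{equation}
[\chi_0,\pi\hat\chi]=G_1[\chi',\chi'']+\pi(s_1)\pi(s_2)H_1
\label{eqn:first}
\end{equation}
for complex polynomials $G_1$ and $H_1$, where $H_1$ has degree at most
$r$ in each variable.

The polynomial $x_2\hat\chi$ is generic among the elements of
$\Psi_\pi$ vanishing at $\lambda$. As $j=1$, it is not divisible by
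$\pi$. So $\hat\chi/\pi$ has a pole at some root $\mu$ of $\pi$. Choose
the basis so that $\chi''(\mu)=0\neq\chi'(\mu)$, and put
$$
\phi=\chi''/\chi',\qquad T=\frac{\chi_0\hat\chi}{\pi\chi'^2}.
$$
Then $T$ has a pole at $\mu$, and $\hat\chi/\chi'$ is an affine
function of $\phi$. So \eqref{eqn:first} gives
\begin{equation}
T(s_1)-T(s_2)=\frac{(s_1-s_2)H_1(s_1,s_2)}{\chi'(s_1)\chi'(s_2)}
\qquad\textup{whenever }\phi(s_1)=\phi(s_2).\label{eqn:T}
\end{equation}
The right side is regular on $\PP^1\times\PP^1$ away from the zeros of
$\chi'$.

Suppose that $\phi$ factors through a map $\xi:\PP^1\to\PP^1$ with
$\xi(\mu)=0$, and that $\chi'$ does not vanish on the zero divisor $y$
of $\xi$. By \eqref{eqn:T}, the difference between $T$ and its average
over the fibres of $\xi$ is bounded near $y$. Hence, along $y$,
\begin{equation}
T=c\,\xi^{-i}(1+O(\xi))\qquad\textup{for some }c\neq0,\ i\geq1.
\label{eqn:polar}
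\end{equation}
By the definition of $T$, it follows that $y$ is a divisor of $\pi$.

By Lemma~\ref{lem:nobase}, $\Psi_\pi$ defines a morphism
$\PP^1\to\PP^{n-2}$. Suppose first that it has degree $d\geq2$ onto its
image, as is always the case when $n=3$. Take for $\xi$ the induced map
to the normalization of the image. Then $k\geq\deg y=d$. The image has
degree at least $n-2$, so
$$
2n-2\geq N-2\geq d(n-2)+k\geq d(n-1).
$$
Thus $d=k=2$ and $y=\pi$. But $\Psi_\pi$ has rank one modulo $y$,
contrary to $j=1$.

So the morphism is birational onto its image and $n\geq4$. The general
position theorem \cite[Ch.~III, \S1]{ACGH} says that a generic
hyperplane meets an irreducible non-degenerate curve in $\PP^{n-2}$ in
distinct points, any $n-2$ of which are independent. Hence $\chi'$ and
$\chi''$ have no common zero, and we may take $\xi=\phi$. After
scaling, $\chi''=y$ is a divisor of $\pi$ of degree $r+1\geq2$. There
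are finitely many such divisors, so $y$ is independent of the generic
$x_2$. Therefore $\Psi_\pi=\C\psi_*\oplus yP_{n-2}$, and we may arrange
that $x_2\chi'\equiv\psi_*$ modulo $y$.

Dividing \eqref{eqn:polar} by $\hat\chi/\chi'$ gives
$\chi_0/(\pi\chi')=c'\phi^{-i'}(1+O(y))$, with $i'$ equal to $i$ or
$i+1$. In other words, $\pi/y^{i'}$ is a unit along $y$ and
$$
x_2^{i'}\equiv c'\,(\pi/y^{i'})\,\psi_*^{i'+1}/\psi_0\pmod y.
$$
Up to scale this leaves finitely many possibilities for $x_2$ modulo
$y$. That is impossible, since $x_2$ is generic of positive degree and
$\deg y\geq2$.
\end{proof}

\subsection{The Quadratic Equation}

\begin{lemma}\label{lem:E}
Let $E=\prod_\pi E_\pi\subset R$, the product being over the classes of
$D$. Then $n=m$, every class has degree two, $D=d_0E$, and $R$ is a
free $E$-module with basis $1,z$.
\end{lemma}

\begin{proof}
Fix $\pi$ and let $l=\dim E_\pi$. As a $\C[v]$-module, $R_\pi$ is a sum
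of $k$ cyclic modules of length at most $l$. The number of summands of
length $l$ is $\dim v^{l-1}R_\pi$. We claim that it is at least two.

Otherwise $\C v^{l-1}$ is an ideal, with annihilator
$(z-\lambda)R_\pi$ for some root $\lambda$ of $\pi$. Let $S$ be the
annihilator of $d_0E_\pi$ for the pairing on $R_\pi$. It is a
$\C[v]$-module, and $S\subset U_0$ by Lemma~\ref{lem:curv}. The
annihilator of $S+vR_\pi$ is $\C d_0v^{l-1}$, so
$$
S+\pi R_\pi=(z-\lambda)R_\pi.
$$
Choose a root $\mu$ of $\pi$, different from $\lambda$ if possible. The
class of $U_0$ at $\mu$ has degree at least two. So by
Lemma~\ref{lem:nobase}(ii), $U_0$ has rank one modulo some
$q=(z-\mu)(z-\nu)$ with $\pi(\nu)=0$. Every element of $S$ is therefore
zero or a unit modulo $q$. If $q$ divides $\pi$, this contradicts the
last display. If not, then $\nu=\mu$ is a simple root of $\pi$, and
$\mu\neq\lambda$ because $k\geq2$. Then $S$ contains an $h$ with
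$h(\mu)\neq0$, and $vh\in S$ is neither zero nor a unit modulo $q$.
This proves the claim.

Hence $2\dim E_\pi\leq\dim R_\pi$, with equality only if $k=2$ and
$R_\pi$ is free over $E_\pi$. By Lemma~\ref{lem:curv},
$n\leq\dim E\leq N/2\leq n$, so equality holds throughout. Finally,
$1,z$ is a basis by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $z^2=e_1z-e_2$ with $e_1,e_2\in E$, and put $\zeta=e_1-z$. Then
$z+\zeta$ and $z\zeta$ lie in $E$, and $z\mapsto\zeta$ defines an
automorphism of $R$ over $E$.

In \eqref{eqn:weier} we have $\varphi(z)\in E_\pi$. So
$\varphi(s)-\varphi(z)$ vanishes in
$$
R_\pi\otimes_{E_\pi}R_\pi=R_\pi[s]/((s-z)(s-\zeta)),
$$
and therefore $e(s)=(s-z)(s-\zeta)$. By symmetry in the $s_i$, on
$R_\pi$ the form $G$ is a fixed unit times $x(z)x(\zeta)$.

Write $R=R_+\times R_-$, where $R_+$ collects the $R_\pi$ for which $W$
has rank one modulo $\pi$. By Lemma~\ref{lem:kind} we may assume, after
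transposing if necessary, that $\dim R_+\geq n$. Then $u$ is linear in
$x$, and on $R_+$ it is a unit times $x(\zeta)$. This is injective on
$P_n$, and $\dim U=n$. So $U=u(P_n)$ and $U\cap R_-=0$. By
\eqref{eqn:perp} applied to $U^\perp$, it follows that $R_-=0$. Thus
$u=\gamma x(\zeta)$ for a unit $\gamma$ of $R$, and
$$
U=\gamma\cdot\textup{span}(1,\zeta,\ldots,\zeta^{n-1}).
$$
In particular $\k_\zeta(U)\leq1$.

Now let $u_0$ vary. The only elements of $R$ that preserve $P_n$ are
scalars, so $\gamma$ is independent of $u_0$ up to scale. The space
$U_0=(d_0E)^\perp$ is an $E$-module of dimension $n$ containing a unit
$u_*$, so $U_0=u_*E$. Hence
$$
w=\gamma\,x(z)x(\zeta)/u_0\in(\gamma/u_*)E.
$$
By Lemma~\ref{lem:irred} these vectors span $W$. So $W=(\gamma/u_*)E$,
and (III) holds with $B'=\zeta$.
\end{proof}

\section{Tau-Functions}

\subsection{Main Theorem}

We use three known facts.
\begin{itemize}
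\item A non-zero series $\sum c_\nu s_\nu(t)$ in Schur functions is a
tau-function if and only if the $c_\nu$ satisfy the Pl\"ucker relations
\cite{Sato}.
\item The bilinear equations are invariant under translation of $t$,
under $t\mapsto-t$, and under the \textit{gauge transformations}
$\tau\mapsto c\exp(\sum c_it_i)\,\tau$.
\item A non-zero $\tau_\Sigma$ is a tau-function if (I) holds
\cite[Theorem 2.1]{GK1}.
\end{itemize}
The next lemma is a routine consequence of the first fact.

\begin{lemma}\label{lem:sato}
If $\tau_\Sigma$ is a tau-function, then $\Sigma$ has the same $\theta$
as a Wronskian system. If $\Sigma$ is a system in $R$, the Wronskian
system can be taken in the same $R$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. Let $q(B)=0$. By polarization,
$\theta(f)=\Phi(f(z_1)\cdots f(z_n))$ for a linear functional $\Phi$
vanishing on the ideal $(q(z_1),\ldots,q(z_n))$. Define an alternating
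form on $\C[z]$ by
$$
\omega(h_1,\ldots,h_n)=\Phi\bigl(\det[h_i(z_j)]/\det[z_j^{i-1}]\bigr).
$$
Then $\theta(f)=\omega(f,zf,\ldots,z^{n-1}f)$. The quotient of
determinants is a determinant of divided differences of order less than
$n$, so $\omega$ descends to $\C[z]/(q^n)$.

By Cauchy's identity,
$\tau_\Sigma=\sum_\nu\Phi(s_\nu(z_1,\ldots,z_n))\,s_\nu(t)$. Thus the
Schur coefficients of $\tau_\Sigma$ are the coordinates of $\omega$ in
the monomial basis. They satisfy the Pl\"ucker relations, so $\omega$
is decomposable. This is the first claim.

For a system in $R$ we may take
$$
\Phi(F)=\frac1{n!}\bigl\langle\det[a_i(z_j)]\det[w_i(z_j)]\,F\bigr\rangle,
$$
with $\langle\cdot\rangle$ applied in each variable. The Vandermonde
determinant divides $\det[w_i(z_j)]$, so $\omega$ descends to $R$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a system with $\tau_\Sigma\not\equiv0$. Suppose that
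$B$ is nonderogatory on each factor of a composition series, as is the
case if $B$ itself is nonderogatory. Then $\tau_\Sigma$ is a
tau-function of the KP hierarchy if and only if at most one factor is
large and that factor, if present, satisfies one of
\textup{(I)--(IV)}.
\end{theorem}

\begin{proof}
One-dimensional factors only change $\tau_\Sigma$ by a gauge
transformation. So for sufficiency we may assume that $\Sigma$ itself
satisfies one of the conditions. Case (I) is \cite{GK1}. In case (III),
each $B^i+B'^i$ is a polynomial in $B+B'$ and $BB'$, and so preserves
$W$. Writing $e^{g(B)}=e^{-g(B')}e^{g(B)+g(B')}$, we obtain
$$
\tau_\Sigma(t)=\exp\Bigl(\sum t_i\,\textup{tr}\,(B^i+B'^i)|_W\Bigr)\,
\tau_{\Sigma'}(-t),
$$
where $\Sigma'=(V,B',W,U)$ satisfies (I). By \eqref{eqn:star},
interchanging $W$ and $U$ replaces $\tau_\Sigma(t)$ by a gauge
transform of $\tau_\Sigma(-t)$. This gives (II) and (IV).

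Conversely, let $\tau_\Sigma$ be a tau-function. By
Lemmas~\ref{lem:sato}, \ref{lem:wr} and \ref{lem:irred}, $\theta$ has
at most one irreducible factor not of the form $f(\nu)$, counted with
multiplicity. By Lemma~\ref{lem:irred}, each large factor of $\Sigma$
contributes one. So there is at most one large factor, and its $\tau$
is a tau-function. Apply Lemma~\ref{lem:sato} and
Proposition~\ref{prop:key} to it.
\end{proof}

The following consequence requires no hypothesis on $B$. Call $\Sigma$
a \textit{realization} of $\tau$ if $\tau_\Sigma$ is gauge equivalent
to $\tau$.

\begin{corollary}\label{cor:min}
Let $\tau$ be a tau-function of the form \eqref{eqn:tauABC} which is
not gauge equivalent to $1$. Its realizations of smallest dimension are
exactly its irreducible nonderogatory realizations. Each of them
satisfies one of \textup{(I)--(IV)}.
\end{corollary}

\begin{proof}
By Lemmas~\ref{lem:sato} and \ref{lem:wr} there is an irreducible
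nonderogatory realization. Take any such realization, in $\C[z]/(p)$,
and let $q$ be the minimal polynomial of $B$ in another realization.
The set of units $f$ with $\theta(f)=0$ is then invariant under
$f\mapsto fe^{qh}$ for all polynomials $h$. At a generic such $f$ the
gradient is a unit, so $p$ divides $q$. Thus $\deg p$ is the smallest
dimension, and a realization of that dimension is nonderogatory. It is
also irreducible, since otherwise its one large factor would be a
smaller realization.
\end{proof}

\subsection{Special Cases}

\subsubsection{Square matrices}

Formula \eqref{eqn:tauM} comes from the system $\Sigma_M$ on
$\C^n\oplus\C^n$ with
$$
B=\diag(Z,Y),\qquad W=\{(e,e)\},\qquad U=\{(e,-Xe)\}.
$$
Here $\k_B(U)=\rank(XZ-YX)$ and $\k_B(W)=\rank(Y-Z)$. If $Y$ and $Z$
are nonderogatory with no common eigenvalue, then $B$ is nonderogatory,
and $\theta\neq0$ because we can take $f(Z)=0$ and $f(Y)=I$. So
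Theorem~\ref{thm:main} settles the question for every $X$. In the
situation of the introduction it reads as follows.

\begin{corollary}\label{cor:XYZ}
Let $Y$ and $Z$ be nonderogatory with no common eigenvalue, and let $X$
be invertible. Suppose that $X$, $Y$, $Z$ have no common invariant
subspace other than $0$ and $\C^n$. Then $\tau_M$ is a tau-function if
and only if one of \textup{(a)--(d)} holds.
\end{corollary}

\begin{proof}
A $B$-invariant subspace has the form $V_Z\oplus V_Y$. It gives
equality in \eqref{eqn:stable} only if $XV_Z\subset V_Y\subset V_Z$,
which makes $V_Y=V_Z$ a common invariant subspace. So $\Sigma_M$ is
irreducible. Conditions (I) and (II) are (a) and (b), and (c) gives
(III) with $B'=\diag(Y,Z)$.

Assume (III). Then $B'\in\C[B]$. The stabilizer of $W$ in $\C[B]$ is
$$
E=\{\diag(S,S):S\in\C[Y]\cap\C[Z]\},
$$
and $\C[B]=E+EB$. Hence $\dim E\geq n$, so $\C[Y]=\C[Z]$. Thus $Y$ and
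$Z$ commute and $Z-Y$ is invertible. Write $B+B'=\diag(S,S)$. Since
$BB'\in E$ we have $Z(S-Z)=Y(S-Y)$, and so $S=Y+Z$. Therefore
$B'=\diag(Y,Z)$, which gives (c).

Finally, interchanging $W$ and $U$ gives a system isomorphic to that of
the triple $(X^{-1},X^{-1}YX,Z)$. Condition (c) for this triple is (d).
\end{proof}

None of the four conditions can be omitted. Take
$$
Y=\diag(0,1,2),\qquad Z=\diag(3,4,5),\qquad
X_{ij}=\frac1{Z_{ii}-Y_{jj}}.
$$
Every entry of $ZX-XY$ is $1$, so (c) holds. But
$\det(XZ-YX)=1/20$, the matrix $Y-Z$ is invertible, and $X^{-1}YX$ is
not diagonal. Thus (a), (b) and (d) fail. The triple $(X^\top,Y,Z)$
satisfies only (a). Interchanging $W$ and $U$ gives examples satisfying
only (d) and only (b).

\subsubsection{Derogatory matrices}\label{sec:derog}

Theorem~\ref{thm:main} becomes false as soon as two Jordan blocks per
eigenvalue are allowed. Let $\lambda_1,\ldots,\lambda_5$ be distinct,
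let $e_1,e_2,e_3$ be the standard basis of $\C^3$, and take
\begin{gather*}
B=\diag(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\lambda_3,\lambda_3,
\lambda_4,\lambda_5),\\
A=(e_1,e_3,e_1,e_2,e_2,-e_3,e_2,e_2),\qquad
C=(e_1,e_3,e_2,e_3,e_1,e_2,e_2,e_2).
\end{gather*}
With $f_i=f(\lambda_i)$,
$$
Af(B)C^\top=\begin{pmatrix}f_1&f_2&0\\ f_3&f_4+f_5&f_2\\
0&-f_3&f_1\end{pmatrix},\qquad \theta=f_1^2(f_4+f_5).
$$
So $\tau_\Sigma$ is a $1$-soliton tau-function.

This system is irreducible. Indeed, equality in \eqref{eqn:stable}
gives subspaces $(C^\top)^{-1}V'$ and $AV'$ of equal dimension, and all
the matrices above map the first into the second. These matrices
include the identity and have no common invariant subspace other than
$0$ and $\C^3$. So $V'\subset U$ or $V'\supset W$. Since $U$ contains
no eigenvector and $W$ projects onto every eigenspace, $V'$ is $0$ or
$V$.

Conditions (I) and (II) fail by Remark~\ref{rem:chain}. Under (III),
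$W+BW$ would be an invariant subspace containing $W$, of dimension at
most $6$. Under (IV), $U\cap B^{-1}U$ would be an invariant subspace of
$U$, of dimension at least $2$. Both contradict irreducibility.

There is also an obstacle to any complete list. Given square matrices
$L_1,\ldots,L_d$ of equal size, take $Y=0$ and
$Z=\diag(\lambda_1I,\ldots,\lambda_dI)$ with distinct non-zero
$\lambda_i$. Let every block row of $X$ be
$(L_1\oplus L_1,\ldots,L_d\oplus L_d)$. Then
$$
\tau_M=\det\Bigl(I+\sum e^{g(\lambda_i)}L_i\Bigr)^2.
$$
By Lemmas~\ref{lem:sato} and \ref{lem:wr}, the only possible repeated
factors of $\theta$ for a tau-function are those of the form $f(\nu)$.
So $\tau_M$ is a tau-function exactly when
$\det(I+\sum c_iL_i)\equiv1$, that is, when every linear combination of
the $L_i$ is nilpotent.

\section{Comments and Conclusions}

When $B$ is diagonal, Proposition~\ref{prop:key} can be phrased as a
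question about two matrices with the same principal minors. Loewy
\cite{Loewy} gave conditions under which such matrices agree up to
transposition and diagonal similarity. Chatterjee, Ghosh, Gurjar and
Raj \cite{CGGR} described the general case, using an operation found by
Al Ahmadieh \cite{Ah} by factoring the entries of an adjugate matrix.
Lemma~\ref{lem:fact} is in the same spirit. We do not use those
results, which do not cover Jordan blocks.

For diagonal $B$, families (III) and (IV) reflect an ambiguity known in
computer vision. Hartley and Schaffalitzky \cite{HS} showed that generic
projections are determined by their Grassmann tensor unless all the
targets are lines, in which case there are two solutions (see also
\cite{IMU}).

At the opposite extreme, let $B$ be one nilpotent Jordan block and let
$W$ and $U$ be coordinate subspaces. Then $\tau_\Sigma$ is a skew Schur
function. Van Willigenburg \cite{vW} showed that it is a Schur function
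only if its diagram is a partition or a rotated partition. These two
cases correspond to (I) and (II). Also, Lemma~\ref{lem:irred} presents
the divisor $\theta=0$ as the quotient of two linear spaces in the
group of units of $R$. In this respect Proposition~\ref{prop:key}
resembles Kr\"amer's theorem \cite{Kr} on the summands of theta
divisors of smooth curves, although the methods are different.

We have not classified the irreducible derogatory systems that give
tau-functions. By Section~\ref{sec:derog}, an unrestricted
classification would include a description of all linear spaces of
nilpotent matrices. By Corollary~\ref{cor:min}, such systems produce no
further solutions of the KP hierarchy, only larger realizations of the
solutions already given by Theorem~\ref{thm:main}.

\end{document}
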